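\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\leng}[1]{\mathsf{Length}(#1)}
\newcommand{\conv}{\mathsf{Conv}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\hat\theta}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{qst}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}

\title{Convex caustics with corners:\\ smooth examples and analytic rigidity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold and Bialy constructed $C^2$ billiard tables having a strictly convex caustic with corners. We determine how smooth such a table can be. It can be $C^\infty$, and it can belong to any non-quasianalytic Denjoy--Carleman class. In contrast, a real-analytic or quasianalytic table having a convex caustic with a corner is an ellipse, and the caustic is its focal segment. A $C^\infty$ example exists even with a piecewise smooth caustic of bounded positive curvature. However, if the caustic has finitely many corners and the closed arcs between them are $C^2$, as in the examples of Arnold and Bialy, then $C^3$ smoothness already forces the table to be an ellipse.
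\end{abstract}

\section{Introduction.}

Consider the Birkhoff billiard inside a closed convex plane curve $\Gamma$ of class $C^1$, which we call the table. Throughout, $K$ is a compact convex set and $\gamma$ is its boundary.

\begin{definition}
A set $K$ lying strictly inside $\Gamma$ is a \emph{convex caustic} if the reflection in $\Gamma$ takes supporting lines of $K$ to supporting lines of $K$. A \emph{corner} of $K$ is a point of $K$ lying on more than one supporting line.
\end{definition}

A convex caustic determines an invariant curve of the billiard map, and hence a rotation number $\rho$. For $S>\leng{\gamma}$, the \emph{string curve} $\Gamma_S$ is the set of points $P$ for which $\conv(K\cup\{P\})$ has perimeter $S$. We use the following classical fact, in the form given in \cite{AB}.

\begin{thm}[Stoll \cite{Stoll}, Turner \cite{Turner}]\label{thm:string}
Each $\Gamma_S$ is a convex $C^1$ curve with caustic $K$, and each $C^1$ table with convex caustic $K$ is one of the curves $\Gamma_S$.
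\end{thm}

In particular, a convex caustic with empty interior is the focal segment of an ellipse (we include the centre of a circle). This is an analytic table whose caustic has corners. For other sets with corners one expects a loss of smoothness of $\Gamma_S$ whenever the string leaves a corner. Polygons give tables glued from elliptic arcs \cite{GKn,BS}, usually with discontinuous curvature, although Fetter \cite{Fetter} found a $C^2$ table over the regular hexagon. The best result known to us is the following.

\begin{thm}[Arnold and Bialy \cite{AB}]\label{thm:AB}
There is a family of strictly convex sets with corners, each of which has a $C^2$ string curve for a suitable value of $S$.
\end{thm}

These caustics consist of four smooth arcs and have the symmetry of a square. Arnold and Bialy observe that their construction does not reach $C^3$, and suggest trying other regular polygons. They also ask how irregular a convex caustic of a regular table can be \cite[Question 3]{AB}. Baranzini \cite{Bar} later found smooth tables with non-differentiable invariant curves of rotation number $\frac12$. That singularity is of a different type: for a convex caustic, a break of the invariant curve corresponds to a straight segment of $\gamma$, not to a corner.

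We find the exact threshold for corners in the Denjoy--Carleman scale, which lies between analytic and $C^\infty$ functions. Let $M=(m_j)$ be a logarithmically convex sequence with $m_0=m_1=1$ and $\sup_{j\ge1}(m_{j+1}/m_j)^{1/j}<\infty$. The class $C^M$ consists of the smooth functions whose derivatives of order $j$ are locally bounded by $C^{j+1}j!\,m_j$. It contains the analytic functions, is closed under products, differentiation, integration and composition, and satisfies the implicit function theorem \cite{BM,Kom}. The class is \emph{quasianalytic} if its functions on an interval are determined by their Taylor series at any one point. Otherwise it contains non-zero functions with compact support. The choice $m_j=1$ gives the analytic functions. The choice $m_j=(j!)^{\sigma-1}$ with $\sigma>1$ gives the Gevrey classes, which are not quasianalytic.

\begin{thm}\label{thm:main}$\phantom{1}$
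\begin{enumerate}
\item Let $C^M$ be non-quasianalytic, and let $E$ be a non-empty closed subset of the circle containing no half-circle. There is a strictly convex body $K$ such that the normal cones at its corners are exactly the non-degenerate components of $E$, and all its string curves are of class $C^M$, in particular $C^\infty$. As $S$ varies, the rotation number takes every value in $(0,\frac12)$.
\item Let $\Gamma$ be real-analytic or, more generally, belong to a quasianalytic class $C^M$. If $\Gamma$ has a convex caustic $K$ with a corner, then $\Gamma$ is an ellipse and $K$ is its focal segment.
\end{enumerate}
\end{thm}

The second part concerns a single caustic, with no assumption on its regularity or its rotation number. The first part is easy once one works with support functions. The same observation shows that \emph{every} strictly convex body has $C^2$ string curves for \emph{every} $S$. However, the caustics in the first part have unbounded curvature near their corners, unlike those of Theorem \ref{thm:AB}. This can be avoided.

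\begin{thm}\label{thm:five}
There is a $C^\infty$ table of positive curvature with a strictly convex caustic made of five arcs, each of which is $C^\infty$ and positively curved up to its endpoints. At four of the junctions the arcs are tangent, and at the fifth they form a corner of angle $2\pi/3$.
\end{thm}

The curvature of this caustic jumps at the four tangential junctions, and such additional singularities are necessary. Call $K$ a \emph{curvilinear polygon} if it has a finite, non-zero number of corners and the arcs between consecutive corners are regular $C^2$ curves up to their endpoints. Their curvature is allowed to vanish.

\begin{thm}\label{thm:polygon}
A curvilinear polygon with non-empty interior is never a convex caustic of a $C^3$ table.
\end{thm}

Thus $C^2$ is optimal for caustics of the kind considered in \cite{Fetter,AB}, whatever the number of sides or the symmetry.

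The geometric idea is that a corner $A$ is a place where the invariant curve runs along the pencil of lines through $A$. In an analytic table this coincidence spreads. If $\rho$ is irrational, convexity makes Denjoy's theorem applicable, and the coincidence spreads over the whole invariant curve. If $\rho$ is rational, it spreads along a separatrix, and the whole pencil becomes invariant under an iterate of the billiard map. Since a pencil is preserved by reversing the orientation of lines, this forces $\rho=\frac12$. In a $C^\infty$ table the invariant curve can leave the pencil. It can do so with contact of infinite order, as in Theorem \ref{thm:main}, or by switching to the other separatrix of a parabolic periodic point, as in Theorem \ref{thm:five}.

\subsection*{Structure of the paper.}
Section \ref{sec:prelim} describes caustics through their support functions. Section \ref{sec:smooth} contains the smooth examples. The second part of Theorem \ref{thm:main} is proved in Section \ref{sec:analytic}, and Theorem \ref{thm:polygon} in Section \ref{sec:polygon}. Section \ref{sec:open} lists two remaining questions.

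\section{Caustics and support functions.}\label{sec:prelim}

We identify the plane with $\mathbb C$ and write $z\cdot w=\Re(z\bar w)$. The pair $(\theta,p)$ denotes the line $\{z\cdot e^{i\theta}=p\}$, oriented by $ie^{i\theta}$. The supporting lines having $K$ on their left form the graph of the support function $h(\theta)=\max_{z\in K}z\cdot e^{i\theta}$.

Recall that $h$ is Lipschitz and has one-sided derivatives $h'_\pm$ of bounded variation. The line $(\theta,h(\theta))$ meets $K$ in the segment with endpoints $z_\pm(\theta)=(h+ih'_\pm)e^{i\theta}$, so $K$ is strictly convex if and only if $h\in C^1$. The distribution $r=h+h''$ is a non-negative measure, the arc length of $\gamma$; its density is the radius of curvature. Conversely, a periodic function with $h+h''\ge0$ is a support function. The \emph{pencil} of lines through a point $A$ is the graph of $h_A(\theta)=A\cdot e^{i\theta}$. The point $A$ is a corner if and only if $h=h_A$ on a non-degenerate interval. The maximal such interval is the normal cone at $A$, and we simply call it a \emph{cone}.

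The next lemma is the usual gradient computation for the string (see \cite{Tab}, and \cite{Glu} for positively curved smooth caustics). The point is that it needs smoothness of $h$ only, not of $\gamma$.

\begin{lm}\label{lm:string}
If $h\in C^k$ with $1\le k\le\infty$, then every string curve is $C^{k+1}$. If $h\in C^M$, then every string curve is $C^M$.
\end{lm}

\begin{proof}
For $P\notin K$, the inequality $P\cdot e^{i\theta}>h(\theta)$ holds on an arc $(\theta_-,\theta_+)$. At its endpoints $P\cdot ie^{i\theta}\ne h'(\theta)$, since otherwise $P=(h+ih')e^{i\theta}\in K$. By the implicit function theorem, $\theta_\pm(P)$ are as smooth as $h$. By Cauchy's formula, the perimeter of $\conv(K\cup\{P\})$ is
\[
\Phi(P)=\leng{\gamma}+\int_{\theta_-}^{\theta_+}\bigl(P\cdot e^{i\theta}-h(\theta)\bigr)\,d\theta .
\]
The integrand vanishes at both endpoints, so
\[
\nabla\Phi=\int_{\theta_-}^{\theta_+}e^{i\theta}d\theta=2\sin\frac{\theta_+-\theta_-}{2}\;e^{i(\theta_-+\theta_+)/2}\ne0 .
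\]
Hence $\Phi$ and its level curves are $C^{k+1}$, respectively $C^M$.
\end{proof}

In the arc-length parameter, the string curves therefore solve the equation
\begin{equation}\label{eq:ode}
\frac{dP}{ds}=i\,e^{i(\theta_-(P)+\theta_+(P))/2}.
\end{equation}
Near a given point, this equation involves only the germs of $h$ at $\theta_-$ and $\theta_+$.

\paragraph*{The billiard map.}
Let $\Gamma$ be $C^2$, with counterclockwise arc length $s$, outer normal $e^{i\psi}$ and curvature $\kappa=d\psi/ds$. The billiard map $T(\theta,p)=(\hth,\hat p)$ acts on the lines meeting the interior of the table. It is a $C^{k-1}$ diffeomorphism if $\Gamma\in C^k$, and a $C^M$ diffeomorphism if $\Gamma\in C^M$. If the reflection occurs at $P$ with angle $\delta\in(0,\pi)$, then $\theta=\psi-\delta$ and $\hth=\psi+\delta$. We always lift $T$ so that $\hth-\theta=2\delta$.

Differentiating $p=P\cdot e^{i\theta}$, $\hat p=P\cdot e^{i\hth}$ and $\theta+\hth=2\psi$ gives
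\begin{equation}\label{eq:diff}
\begin{gathered}
dp=(P\cdot ie^{i\theta})\,d\theta-\sin\delta\,ds,\qquad
d\hat p=(P\cdot ie^{i\hth})\,d\hth+\sin\delta\,ds,\\
d\theta+d\hth=2\kappa\,ds .
\end{gathered}
\end{equation}
In particular $T$ preserves $d\theta\wedge dp$. Suppose that a family of lines touches its envelope at distance $a>0$ before $P$, and that the reflected family touches its envelope at distance $b>0$ after $P$. Then \eqref{eq:diff} yields the mirror equation (compare \cite{GKa}):
\begin{equation}\label{eq:mirror}
a\,d\theta=\sin\delta\,ds=b\,d\hth,\qquad \frac1a+\frac1b=\frac{2\kappa}{\sin\delta}.
\end{equation}
In the bases formed by the tangent vector $(1,dp/d\theta)$ of the family and by $(0,1)$,
\begin{equation}\label{eq:matrix}
DT=\begin{pmatrix}a/b&-2\kappa/\sin\delta\\0&b/a\end{pmatrix}.
\end{equation}
If both families are pencils, then $a$ and $b$ are distances from $P$ to fixed points, and
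\begin{equation}\label{eq:pencils}
\frac{da}{ds}=\cos\delta,\qquad \frac{db}{ds}=-\cos\delta .
\end{equation}

Now let $K$ be a convex caustic with non-empty interior. At each $P\in\Gamma$ the incoming supporting line is reflected into the other supporting line through $P$ \cite[Remark 2]{AB}. Thus
\[
T(\theta,h(\theta))=\bigl(f(\theta),h(f(\theta))\bigr),\qquad 0<f(\theta)-\theta=2\delta<\pi .
\]

\begin{lm}\label{lm:f}
The map $f$ is an increasing bi-Lipschitz homeomorphism with rotation number $\rho<\frac12$. Its one-sided derivatives are $f'_\pm=a_\pm/b_\pm$, where $a_\pm=|P-z_\pm(\theta)|$ and $b_\pm=|P-z_\pm(f(\theta))|$. The curvature of $\Gamma$ is positive. For every $n\ge1$, the first component of $T^n$ has negative $p$-derivative along the graph of $h$.
\end{lm}

\begin{proof}
Like $h$, the map $f$ is Lipschitz and has one-sided derivatives. Apply \eqref{eq:diff} to the vector $(1,h'_+)$. We get $bf'_+=a_+$, where $b$ is $b_+$ or $b_-$ according to the sign of $f'_+$. Hence $f'_+>0$ and $b=b_+$. The left derivative is treated in the same way. All the distances $a_\pm,b_\pm$ lie between two positive constants, so $f$ is bi-Lipschitz. Since $\max(f(\theta)-\theta)<\pi$, we have $\rho<\frac12$. By \eqref{eq:mirror}, $\kappa>0$. Therefore any product of the matrices \eqref{eq:matrix} has a negative upper right entry.
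\end{proof}

If a one-sided germ $g$ has a Taylor expansion of second order, we call the number $g+g''$ at the base point its \emph{radius}.

\begin{lm}\label{lm:radius}
Let an area-preserving $C^2$ map send the graph of a one-sided germ $g$ to the graph of a one-sided germ $\hat g$, with $\lambda=d\hth/d\theta>0$. If $g$ has a second-order expansion, then so does $\hat g$, and their radii satisfy
\[
\lambda^3\hat r=r+Q .
\]
Here $\lambda$ and $Q$ depend only on the map, the base point and the slope of $g$.
\end{lm}

\begin{proof}
Denote the map by $F$. The graph of $g$ has velocity $\xi=(1,g')$ and acceleration $\zeta=(0,g'')$. Its image has velocity $DF\xi$ and acceleration $DF\zeta+D^2F(\xi,\xi)$. Taking the determinant of these two vectors gives $\lambda^3\hat g''=g''+\det\bigl(DF\xi,D^2F(\xi,\xi)\bigr)$.
\end{proof}

\section{Smooth tables with non-smooth caustics.}\label{sec:smooth}

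\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Take a non-zero $C^M$ function with compact support, square it, translate it and integrate it. This gives $\chi\in C^M$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)>0$ for $t>0$. Let $(\alpha_n,\beta_n)$ be the components of the complement of $E$, and put
\[
r(\theta)=\sum_n2^{-n}\chi(\theta-\alpha_n)\chi(\beta_n-\theta),
\]
extended periodically. The products obey $C^M$ bounds independent of $n$. So $r\in C^M$, $r\ge0$, and $r$ vanishes exactly on $E$.

The complement of $E$ lies in no closed half-circle, so finitely many of its points $e^{i\theta}$ positively span the plane. By adding to $r$ non-negative $C^M$ bumps near these points, we arrange that $\int r e^{i\theta}d\theta=0$. Then $h(\theta)=\int_0^\theta\sin(\theta-t)r(t)\,dt$ is periodic, belongs to $C^M$ and satisfies $h+h''=r$. It is the support function of a strictly convex body, whose cones are the maximal intervals on which $r=0$. By Lemma \ref{lm:string}, all its string curves are $C^M$.

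The rotation number depends continuously on $S$. As $S\to\infty$ we have $2\delta\to\pi$ uniformly, so $\rho\to\frac12$. For the other limit, fix $\theta_0<\dots<\theta_n$ in a short interval on which $r>0$. The supporting lines at $\theta_j$ and $\theta_{j+1}$ meet outside $K$, hence outside $\Gamma_S$ if $S$ is close to $\leng{\gamma}$. Then $f(\theta_j)<\theta_{j+1}$ for all $j<n$, and so $\rho\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The caustic will be inscribed in a hexagon whose extended sides form two triangular billiard orbits. Indices are taken modulo $6$. Put $\theta_j=\pi j/3$ and $I_j=[\theta_j,\theta_{j+1}]$. For small $\eps>0$, define $d_j$ and $D_j$ by the table
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
d_j&1&1&1-\eps&1&1&1-\eps\\
D_j&0&2\eps&\eps&\eps&\eps&2\eps
\end{array}
\]
They satisfy
\begin{equation}\label{eq:laz}
d_j+D_{j-1}+D_j=1+2\eps\qquad\text{for all }j.
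\end{equation}
Since $d_{j+3}=d_j$, there is an equiangular hexagon whose $j$-th side has outer normal $e^{i\theta_j}$ and length $d_j$. Let $\ell_j$ be the line of this side, and put $A_j=\ell_j\cap\ell_{j+1}$ and $P_j=\ell_{j-1}\cap\ell_{j+1}$. The triangles $A_{j-1}P_jA_j$ are equilateral. So $\ell_j$ passes through $P_{j-1},A_{j-1},A_j,P_{j+1}$ in this order, with gaps $d_{j-1},d_j,d_{j+1}$.

We specify the point of tangency $Z_j\in[A_{j-1},A_j]$ by the ratio $\omega_j=|Z_jP_{j+1}|/|P_{j-1}Z_j|$. Take $Z_0=Z_1=A_0$, so that $\omega_0^{-1}=\omega_1=2-\eps$, and take
\[
\omega_2=\omega_4=(2-\eps)^{1/2},\qquad \omega_3=\omega_5=(2-\eps)^{-1/2}.
\]
For $\eps=0$ the ratio ranges over $[\frac12,2]$ along each side. Hence $Z_2,\dots,Z_5$ are interior points of their sides and stay away from the vertices as $\eps\to0$. By construction,
\begin{equation}\label{eq:ceva}
\omega_0\omega_2\omega_4=\omega_1\omega_3\omega_5=1 .
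\end{equation}

\medskip\noindent\textbf{1. The germs of the table.}
For small $\eta\ge0$, consider the following germs at $\theta_j$:
\[
g_j(\theta)=h_{Z_j}(\theta)+\eta_j\bigl(1-\cos(\theta-\theta_j)\bigr),\qquad \eta_0=\eta_1=0,\quad \eta_2=\dots=\eta_5=\eta .
\]
The radius of $g_j$ is $\eta_j$. For $P$ near $P_j$, define $\theta_\pm(P)$ near $\theta_{j\pm1}$ by $P\cdot e^{i\theta}=g_{j\pm1}(\theta)$. Let $\Gamma_j$ be the solution of \eqref{eq:ode} through $P_j$. The reflection $T_j$ in this smooth arc sends the graph of $g_{j-1}$ to the graph of $g_{j+1}$.

Let $F$ be either the return map $T_5T_3T_1$ at $\ell_0$ or the return map $T_0T_4T_2$ at $\ell_1$. We use the area-preserving coordinates $x=\theta-\theta_j$, $y=p-g_j(\theta)$, with $j=0$ or $j=1$ respectively. The axis $y=0$ is invariant, and its multiplier is $1$ by \eqref{eq:mirror} and \eqref{eq:ceva}. Since $\det DF=1$, the map $F=(X,Y)$ has the form
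\[
X=x+cx^2+\tau y+O(|x|^3+|xy|+y^2),\qquad Y=y\bigl(1-2cx+O(x^2+|y|)\bigr).
\]
Here $\tau<0$ by \eqref{eq:matrix}. For $\eta=0$ all six germs are pencils, so by \eqref{eq:pencils} each of the three factors $a/b$ of $X_x(x,0)$ has positive derivative. Hence $c>0$ for $\eta=0$. We fix $\eta>0$ so small that $c>0$ for both return maps.

\medskip\noindent\textbf{2. The second separatrix.}
We look for another invariant curve of $F$, as a formal series $y=u(x)=\sum_{n\ge2}u_nx^n$ with $u_2\ne0$. The condition is
\[
Y(x,u(x))-u\bigl(X(x,u(x))\bigr)=0 .
\]
The lowest term is $-2u_2(2c+\tau u_2)x^3$, so we take $u_2=-2c/\tau>0$. For $n\ge3$, the coefficient of $x^{n+1}$ is the sum of a polynomial in $u_2,\dots,u_{n-1}$ and
\[
\bigl(-2c-n(c+\tau u_2)-2\tau u_2\bigr)u_n=(n+2)c\,u_n .
\]
So the equation can be solved to all orders.

Put $\tilde g_j=g_j+u$ for $j=0,1$, with the respective series $u$, and transport these formal graphs by the reflections. We obtain six formal series $\tilde g_j$ such that $T_j$ sends $\tilde g_{j-1}$ to $\tilde g_{j+1}$ for every $j$. Each $\tilde g_j$ has the same $1$-jet as $g_j$. By Lemma \ref{lm:radius}, its radius is strictly larger than $\eta_j$, and hence positive.

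\medskip\noindent\textbf{3. The caustic.}
Put $r=0$ on $I_0$. For $j=1,\dots,5$ we need a positive function $r\in C^\infty(I_j)$ such that
\begin{equation}\label{eq:moments}
\int_{I_j}r\,d\theta=|Z_jA_j|+|A_jZ_{j+1}|-D_j,\qquad \int_{I_j}r\,ie^{i\theta}d\theta=Z_{j+1}-Z_j .
\end{equation}
At each endpoint $\theta_l$ of $I_j$, its Taylor series must be that of $g_l+g_l''$ if $j$ is even, and $\tilde g_l+\tilde g_l''$ if $j$ is odd. All these series have a positive constant term.

The vectors $(1,ie^{i\theta})$, $\theta\in I_j$, positively span the set
\[
\mathcal C=\{(L,w):\ |w|\le L\le t_1+t_2\},\qquad\text{where } w=t_1\,ie^{i\theta_j}+t_2\,ie^{i\theta_{j+1}} .
\]
Indeed, the section $L=1$ of $\mathcal C$ is the convex hull of the circular arc. For the right-hand sides of \eqref{eq:moments}, the numbers $t_1=|Z_jA_j|$ and $t_2=|A_jZ_{j+1}|$ are bounded away from zero, and $0<D_j\le2\eps$. So for small $\eps$ these right-hand sides form an interior point of $\mathcal C$. This condition on $\eps$ does not involve $\eta$.

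By Borel's theorem and a cut-off, there is a positive smooth function on $I_j$ with the required Taylor series and arbitrarily small integral. After subtracting its moments we are still at an interior point of $\mathcal C$. Such a point is interior to the positive span of finitely many vectors $(1,ie^{i\theta})$ with $\theta_j<\theta<\theta_{j+1}$. It is therefore the moment vector of a non-negative combination of narrow bumps supported inside $I_j$. Adding these bumps gives $r$.

The arc with radius of curvature $r|_{I_j}$ joins $Z_j$ to $Z_{j+1}$. The five arcs bound a strictly convex body $K$ with exactly one corner, namely $A_0$, whose cone is $I_0$. Its support function $h$ is $C^1$, and it is $C^\infty$ on each $I_j$. At $\theta_j$, it has the Taylor series of $g_j$ on the side of the adjacent even interval, and the series $\tilde g_j$ on the side of the odd one.

\medskip\noindent\textbf{4. The table.}
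By \eqref{eq:moments}, the perimeter of $\conv(K\cup\{P_j\})$ is $\leng{\gamma}+d_j+D_{j-1}+D_j$. By \eqref{eq:laz}, all six points $P_j$ lie on one string curve $\Gamma$. It is $C^2$ with positive curvature, by Lemmas \ref{lm:string} and \ref{lm:f}. On its arc from $P_j$ to $P_{j+1}$ we have $\theta_-\in I_{j-1}$ and $\theta_+\in I_{j+1}$. By \eqref{eq:ode}, this arc is $C^\infty$ up to its endpoints.

The one-sided Taylor series of $\Gamma$ at $P_j$ are determined by \eqref{eq:ode}, from the pair $(g_{j-1},g_{j+1})$ on one side and from the pair $(\tilde g_{j-1},\tilde g_{j+1})$ on the other. The arc $\Gamma_j$ reflects the first member of each pair into the second to infinite order. So it is a formal solution of \eqref{eq:ode} for both pairs. By uniqueness of the formal solution, both one-sided series of $\Gamma$ equal the series of $\Gamma_j$. Hence $\Gamma$ is $C^\infty$.
\end{proof}

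\section{Analytic and quasianalytic tables.}\label{sec:analytic}

In this section $\Gamma$ belongs to a quasianalytic class $C^M$, and $K$ is a convex caustic with non-empty interior.

\begin{rem}\label{rem:prop}
If $h$ is $C^M$ near $\theta$, then it is $C^M$ near every point $f^n(\theta)$, $n\in\mathbb Z$. Indeed, $f^n$ and $h\circ f^n$ are the components of $T^n(\theta,h(\theta))$, and $f^n$ has positive derivative by Lemma \ref{lm:f}.
\end{rem}

\begin{lm}\label{lm:irr}
If $\rho$ is irrational, then $K$ has no corners.
\end{lm}

\begin{proof}
We have $f'_+=\partial_\theta\hth+(\partial_p\hth)\,h'_+$, where the partial derivatives are evaluated at $(\theta,h(\theta))$ and are Lipschitz in $\theta$. Since $h'_+$ has bounded variation and $f'_+$ is bounded away from zero, $\log f'_+$ has bounded variation. Denjoy's theorem holds for bi-Lipschitz circle homeomorphisms with this property \cite[Chapter VI]{Herman}, so every orbit of $f$ is dense.

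Suppose that $h=h_A$ on an interval. Then $h$ is $C^M$ on the whole circle, by Remark \ref{rem:prop}. Quasianalyticity gives $h\equiv h_A$, so $K$ is a point. This is a contradiction.
\end{proof}

For rational $\rho$ we need regularity of the invariant curve between periodic points, which may be parabolic. In the analytic category, stable curves of such points are studied in \cite{CF}. The next lemma gives a direct argument, which applies to a curve not known to be smooth and works in all quasianalytic classes. For a sequence $(x_n)$ we write $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$.

\begin{lm}\label{lm:sep}
Let $V,W_1,W_2$ be $C^M$ near the origin, with $V(0)=0$. Let $\f$ be continuous and increasing on $[0,\eps]$, with $x/C\le\f(x)<x$ for $x>0$. Suppose that every orbit $x_n=\f^n(x_0)$ satisfies, for $n\ge1$,
\begin{equation}\label{eq:rec}
\Delta x_n=V(x_n)+W_1(x_n,x_{n+1})(x_n-x_{n+1})^2+W_2(x_{n-1},x_n)(x_{n-1}-x_n)^2 .
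\end{equation}
Then $\f$ is $C^M$ near every sufficiently small $x_0>0$.
\end{lm}

\begin{proof}
In Steps 1 and 2, all constants are independent of the small number $x_0$.

\medskip\noindent\textbf{1. Estimates along an orbit.}
The orbit decreases to $0$. Put $e_n=x_n-x_{n+1}>0$, so that $\Delta x_n=e_{n-1}-e_n$. Suppose that $|V(x)|\le Bx^\nu$ for small $x>0$. Multiplying \eqref{eq:rec} by $e_{n-1}+e_n$ and summing over $n>j$, we get
\[
e_j^2\le 2Bx_j^{\nu+1}+Cx_j\sup_{n\ge j}e_n^2 .
\]
The right-hand side is non-increasing in $j$, so it also bounds $\sup_{n\ge j}e_n^2$. For small $x_0$ this gives $e_j^2\le4Bx_j^{\nu+1}$.

In particular, $V$ does not vanish identically. By quasianalyticity, $V(x)=x^\nu V_1(x)$ with $\nu\ge1$, $V_1\in C^M$ and $c=V_1(0)\ne0$. Since $x_{n-1}\le Cx_n$, we obtain
\begin{equation}\label{eq:est}
e_{n-1}^2+e_n^2\le Cx_n^{\nu+1},\qquad \Delta x_n=cx_n^\nu\bigl(1+O(x_n)\bigr).
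\end{equation}
Since $e_j=\sum_{n>j}\Delta x_n$, it follows that
\begin{equation}\label{eq:sum}
c>0,\qquad \sum_{n>j}x_n^\nu\le Ce_j .
\end{equation}

\medskip\noindent\textbf{2. The linearized equation.}
Fix an orbit $x=(x_n)$, and assume first that $\nu\ge2$. Let $\mathcal X$ be the Banach space of sequences with finite norm
\[
\|w\|=\sup_{n\ge0}\frac{|w_n|}{x_n}+\sup_{n\ge1}\frac{|\Delta w_n|}{x_n^\nu}.
\]
Then $x\in\mathcal X$. By \eqref{eq:sum}, every $w\in\mathcal X$ satisfies $|w_n-w_{n+1}|\le C\|w\|e_n$. For $z\in\mathcal X$ near $x$, let $\mathcal E_n(z)$ be the left-hand side of \eqref{eq:rec} minus the right-hand side, evaluated on $z$. Define
\[
\Psi(z)=\Bigl(\frac{z_0}{x_0},\ \frac{\mathcal E_1(z)}{x_1^{\nu}},\ \frac{\mathcal E_2(z)}{x_2^{\nu}},\ \dots\Bigr)\in\ell^\infty .
\]
The linear functionals $z_n$, $z_n/x_n$, $(z_n-z_{n+1})/e_n$ and $\Delta z_n/x_n^\nu$ are bounded uniformly in $n$. Each component of $\Psi$ is a sum of fixed $C^M$ functions of finitely many such functionals, with the bounded coefficients $1$, $e_n^2/x_n^\nu$ and $e_{n-1}^2/x_n^\nu$. For example, $V(z_n)/x_n^\nu=(z_n/x_n)^\nu V_1(z_n)$. Hence $\Psi$ is smooth near $x$, and there
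\begin{equation}\label{eq:Psi}
\|D^l\Psi\|\le C^{l+1}l!\,m_l\qquad(l\ge1).
\end{equation}
By \eqref{eq:est}, $D\Psi(x)$ differs by $O(x_0)$ in norm from the operator $\mathcal L$ given by
\[
(\mathcal Lw)_0=\frac{w_0}{x_0},\qquad(\mathcal Lw)_n=\frac{\Delta w_n-c\nu x_n^{\nu-1}w_n}{x_n^\nu}\quad(n\ge1).
\]

We claim that $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$. Since $c>0$, the discrete maximum principle applies. The orbit itself serves as a barrier: by \eqref{eq:est} and $\nu\ge2$, we have $(\mathcal Lx)_n\le-c/2$ for $n\ge1$. Let $\|y\|_\infty\le1$. The finite problem $(\mathcal Lw)_n=y_n$ for $0\le n<N$, with $w_N=0$, then has a unique solution, and $|w_n|\le\max(1,2/c)\,x_n$. A pointwise subsequential limit as $N\to\infty$ solves $\mathcal Lw=y$ with the same bound. The equation then gives $|\Delta w_n|\le Cx_n^\nu$. Injectivity follows from the maximum principle, because elements of $\mathcal X$ tend to zero. This proves the claim, and so $D\Psi(x)$ is invertible for small $x_0$.

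If $\nu=1$, take instead $\mathcal X=\ell^\infty$ and $\Psi(z)=(z_0,\mathcal E_1(z),\mathcal E_2(z),\dots)$. Again \eqref{eq:Psi} holds. Now $D\Psi(x)$ is $O(x_0)$-close to $w\mapsto\bigl(w_0,(\Delta w_n-cw_n)_{n\ge1}\bigr)$, which is invertible by diagonal dominance.

\medskip\noindent\textbf{3. Nearby orbits.}
Put $z(t)=(\f^n(t))_{n\ge0}$. We show that $z(t)\to x$ in $\mathcal X$ as $t\to x_0$. Each coordinate is continuous in $t$, so only large $n$ need attention. For $t$ near $x_0$, monotonicity gives $x_{n+1}\le z_n(t)\le x_{n-1}$. This suffices if $\nu=1$. If $\nu\ge2$, then \eqref{eq:est} gives $z_n(t)/x_n\to1$ as $n\to\infty$, uniformly in $t$. Applied to the orbit $z(t)$, it then gives $\Delta z_n(t)/x_n^\nu\to c$, also uniformly. This proves the convergence.

We have $\Psi(z(t))=(\mathrm{const}\cdot t,0,0,\dots)$. By the inverse function theorem, $z(t)$ is a $C^\infty$ curve in $\mathcal X$ for $t$ near $x_0$.

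\medskip\noindent\textbf{4. The class $C^M$.}
We use majorants, as in \cite{Kom}. Put $y_j=\|z^{(j)}(t)\|/(j!\,m_j)$. The sequence $(m_{j+1})_{j\ge0}$ is logarithmically convex and starts with $1$. Hence $m_lm_{j_1}\cdots m_{j_l}\le m_j$ whenever $j_1+\dots+j_l=j$ and all $j_i\ge1$. For $j\ge2$, the $j$-th Taylor coefficient of $\Psi(z(t))$ vanishes. Together with \eqref{eq:Psi} this gives, uniformly for $t$ near $x_0$,
\[
y_1\le C,\qquad y_j\le\sum_{l=2}^jC^l\sum_{j_1+\dots+j_l=j}y_{j_1}\cdots y_{j_l}.
\]
So the $y_j$ are dominated by the Taylor coefficients of the analytic solution $y(v)$, $y(0)=0$, of $y=Cv+\sum_{l\ge2}(Cy)^l$. They grow at most exponentially, and therefore $\f(t)=z_1(t)$ is $C^M$.
\end{proof}

\begin{lm}\label{lm:between}
Let $\rho=k/q$ and $\f=f^q-2\pi k$. Then $h$ is $C^M$ on every component $J$ of the set $\{\theta:\f(\theta)\ne\theta\}$.
\end{lm}

\begin{proof}
The forward $\f$-orbits in $J$ converge monotonically to an endpoint $\theta_*$ of $J$. Use the coordinate $x=\pm(\theta-\theta_*)$ that is positive on $J$. By the last assertion of Lemma \ref{lm:f}, near the fixed point $(\theta_*,h(\theta_*))$ the map $T^q$ can be written as
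\[
\bigl(x,p_-(x,x')\bigr)\mapsto\bigl(x',p_+(x,x')\bigr),
\]
with $p_\pm\in C^M$ and $\partial_2p_-\ne0$. Preservation of area means that $\partial_1p_+=-\partial_2p_-$. Orbits satisfy $p_+(x_{n-1},x_n)=p_-(x_n,x_{n+1})$. Expand both sides to first order about $(x_n,x_n)$, with integral remainders, and divide by $\partial_2p_-(x_n,x_n)$. The result is \eqref{eq:rec}, with $V=(p_+-p_-)/\partial_2p_-$ evaluated on the diagonal.

Since $\f$ is bi-Lipschitz, Lemma \ref{lm:sep} applies. So $h=p_-(x,\f(x))$ is $C^M$ for small $x>0$. By Remark \ref{rem:prop}, it is $C^M$ on all of $J$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
If $K$ has empty interior, the statement follows from Theorem \ref{thm:string}. Suppose that $K$ has non-empty interior and a corner $A$ with cone $I$. By Lemmas \ref{lm:f} and \ref{lm:irr}, $\rho=k/q<\frac12$. Put $\f=f^q-2\pi k$.

There is a bounded open interval $J$ with $\f(J)=J$ on which $h=h_A$. Indeed, if $\f$ is the identity on $I$, take the interior of $I$. Otherwise the interior of $I$ meets a component $J$ as in Lemma \ref{lm:between}, and $h=h_A$ on $J$ by quasianalyticity.

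Every line through $A$ meets the interior of the table, so we can write
\[
T^q(\theta,h_A(\theta))=(G(\theta),H(\theta)),\qquad\theta\in\mathbb R,
\]
with $G,H\in C^M$. The function $H-h_A\circ G$ vanishes on $J$, and hence everywhere. Thus $T^q$ maps the entire pencil of $A$ into itself. It follows that $G$ is injective. Since $G(\theta+2\pi)=G(\theta)+2\pi$, it is increasing, and any two values of $G(\theta)-\theta$ differ by less than $2\pi$.

An endpoint $\theta_*$ of $J$ gives a $q$-periodic line through $A$, with
\[
G(\theta_*)-\theta_*=2\delta_1+\dots+2\delta_q=2\pi k .
\]
The same line with the opposite orientation also belongs to the pencil. Its orbit is the reversed trajectory, whose reflection angles are $\pi-\delta_j$. Hence
\[
G(\theta_*+\pi)-(\theta_*+\pi)=2\pi(q-k).
\]
Therefore $k=q-k$, which contradicts $\rho<\frac12$.
\end{proof}

\begin{rem}\label{rem:holder}
So a convex caustic with non-empty interior in an analytic table is bounded by a $C^1$ curve. Here $C^1$ cannot be replaced by $C^{1,\alpha}$ with any fixed $\alpha>0$. Indeed, the body with $r=\sin^{2n}\theta$ has analytic string curves by Lemma \ref{lm:string}. Near $\theta=0$, its tangent angle grows like the power $1/(2n+1)$ of the arc length.
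\end{rem}

\section{Curvilinear polygons.}\label{sec:polygon}

Suppose that $\Gamma$ is $C^3$ and that its convex caustic $K$ is a curvilinear polygon with non-empty interior. Then $T$ is $C^2$, so Lemma \ref{lm:radius} applies to $T$, to its inverse and to their iterates.

Put $r_+(\theta)=0$ if a right neighbourhood of $\theta$ lies in a cone. Otherwise let $r_+(\theta)\in(0,\infty]$ be the one-sided radius of curvature at $z_+(\theta)$ of the arc of $\gamma$ following this point. Define $r_-(\theta)$ symmetrically. As $t\to+0$, the $r$-measure of $(\theta,\theta+t]$ divided by $t$ tends to $r_+(\theta)$. Hence the right germ of $h$ at $\theta$ has a second-order expansion exactly when $r_+(\theta)<\infty$, and then $r_+(\theta)$ is its radius. The same holds on the left.

\begin{lm}\label{lm:cones}
The map $f$ permutes the cones of $K$.
\end{lm}

\begin{proof}
Suppose first that the supporting line at $\theta$ meets $K$ in a single point. Since the sides are $C^2$, we have $r_-=r_+$ unless $\theta$ is an endpoint of a cone. At a right endpoint $r_-=0<r_+$, and at a left endpoint $r_->0=r_+$.

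Suppose now that the line meets $K$ in a non-degenerate segment. Each end of this segment is either a corner or a point of zero curvature inside a side. So each of $r_\pm$ is either $0$ or $\infty$.

Consequently, $\theta$ is the right endpoint of a cone if and only if
\[
\bigl(h'_-=h'_+\ \text{ and }\ r_-<r_+\bigr)\qquad\text{or}\qquad\bigl(h'_-\ne h'_+\ \text{ and }\ r_-<\infty\bigr).
\]
By Lemma \ref{lm:radius}, each alternative is preserved by $f$ and by $f^{-1}$. So $f$ permutes the right endpoints, and likewise the left endpoints. Since $f$ preserves the cyclic order, it permutes the cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
By Lemma \ref{lm:cones}, the pencil over each cone is reflected into a pencil. Since $\delta<\pi/2$, formula \eqref{eq:pencils} shows that $f'=a/b$ is strictly increasing on each cone. Let $I=[\alpha,\beta]$ be a cone, and choose an iterate $\f=f^q-2\pi k$ with $\f(I)=I$. Then $\f'$ is strictly increasing on $I$ and has mean value $1$ there. Therefore
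\[
\lambda=\f'_-(\beta)>1 ,
\]
and $(\beta,h(\beta))$ is a hyperbolic fixed point of $T^q$, with eigenvalues $\lambda^{\pm1}$.

The right germ of the graph of $h$ at $\beta$ is also invariant, so $\f'_+(\beta)$ is one of these eigenvalues. The points of this germ thus converge monotonically to the fixed point under forward or backward iteration. So they lie on the local stable or unstable manifold, which is a $C^2$ curve. Hence $r_+(\beta)<\infty$. There are two cases.

\medskip\noindent\textbf{1. $h'_-(\beta)=h'_+(\beta)$.}
Lemma \ref{lm:radius}, applied to $T^q$, gives $\lambda^3r_\pm(\beta)=r_\pm(\beta)+Q$ with the same $Q$ on both sides. Hence $r_+(\beta)=r_-(\beta)$. This contradicts $r_-(\beta)=0<r_+(\beta)$.

\medskip\noindent\textbf{2. $h'_-(\beta)\ne h'_+(\beta)$.}
Now $r_+(\beta)=0$, so $\beta$ is the common endpoint of two cones. On both sides of the corresponding point $P$, the table reflects a pencil into a pencil. On each side, \eqref{eq:mirror} gives
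\[
\kappa=\frac{\sin\delta}{2}\Bigl(\frac1a+\frac1b\Bigr),\qquad
\frac{d\delta}{ds}=\frac{\sin\delta}{2}\Bigl(\frac1b-\frac1a\Bigr).
\]
Differentiating the first identity and using \eqref{eq:pencils}, we find
\[
\frac{d\kappa}{ds}=\frac32\,\kappa\cos\delta\,\Bigl(\frac1b-\frac1a\Bigr).
\]
Since $\kappa\cos\delta\ne0$, the values of $\delta$, $\kappa$ and $d\kappa/ds$ determine $a$. All three are continuous at $P$, so $a_-=a_+$. This means that $z_-(\beta)=z_+(\beta)$, contrary to the assumption of this case.
\end{proof}

\section{Open problems.}\label{sec:open}

Remark \ref{rem:holder} excludes a H\"older exponent common to all analytic tables, but leaves open the following question.

\begin{qst}
Is every convex caustic with non-empty interior in an analytic table of class $C^{1,\alpha}$, for some $\alpha>0$ depending on the caustic?
\end{qst}

Each table in Section \ref{sec:smooth} is built from a single caustic, and the construction gives no control over the others.

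\begin{qst}
Can a $C^\infty$ table have infinitely many convex caustics with corners? Can they accumulate at the boundary?
\end{qst}

\end{document}
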